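\documentclass[a4paper,11pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}
\newcommand{\real}{\mathbb{R}}
\newcommand{\eps}{\varepsilon}
\newcommand{\T}{\mathcal{T}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\step}[1]{\medskip\noindent\textbf{#1}}
\DeclareMathOperator{\supp}{supp}
\DeclareMathOperator{\conv}{conv}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title{\bf A porous medium equation with dominating absorption: final support and boundary layer in several space dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
The solutions to
$$
\partial_tu=\Delta u^m-|x|^{\sigma}u^p, \quad (x,t)\in\real^N\times(0,\infty), \qquad 1<p<m, \quad \sigma\geq0,
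$$
with bounded and compactly supported data never leave a bounded set. We study the set $\Omega$ that they eventually fill, in any dimension and without symmetry assumptions. Outside the convex hull of the initial support (and of the origin, if $\sigma>0$), $\partial\Omega$ is shown to be a $C^{1,\gamma}$ hypersurface. Along it, the solution develops a boundary layer of width $t^{-(m-p)/(2(p-1))}$, whose profile is the one-dimensional wave of Chaves and V\'azquez. Inside the convex hull we give a sharp criterion for the same conclusions. For an open and dense set of data we obtain an asymptotic formula which is uniform in $\real^N$, together with the position of the interface. Such a description was known only for $N=1$ and $\sigma=0$. The main step is a Liouville theorem for solutions with zero initial condition.
\end{abstract}

\section{Introduction}

This paper deals with the large time behavior of the solutions to
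\begin{equation}\label{eq1}
\partial_tu=\Delta u^m-a(x)u^p, \quad (x,t)\in\real^N\times(0,\infty), \qquad a(x):=|x|^{\sigma},
\end{equation}
with exponents
\begin{equation}\label{range}
1<p<m, \quad \sigma\geq0, \quad N\geq1,
\end{equation}
and initial condition
\begin{equation}\label{data}
u_0\in L^{\infty}(\real^N), \quad u_0\geq0, \quad u_0\not\equiv0, \quad \supp u_0 \ \mbox{compact}.
\end{equation}
Diffusion pushes the mass outwards and absorption removes it. Which of them prevails is decided by the sign of $p-m$:

$\bullet$ for $p>m$, the large time behavior has been described in all dimensions, see for example \cite{KP86} for $\sigma=0$ and \cite{IM25, IM26a} for $\sigma>0$.

$\bullet$ for $p=m$ and $\sigma=0$, a change of variable leads to a degenerate equation of Fisher-KPP type, a class whose fronts in several dimensions are studied in \cite{DQZ20}. For $p=m$ and $\sigma$ large, the behavior is self-similar \cite{IL26}.

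$\bullet$ for $1<p<m$, the supports remain bounded \cite{PT85}. When $\sigma=0$, the solution decays inside its positivity set like the flat solution $((p-1)t)^{-1/(p-1)}$, see \cite{BNP82}, so a thin layer has to connect this value with zero. Chaves and V\'azquez found a self-similar wave coming from infinity \cite{CV96} and used it to describe the layer in dimension $N=1$ \cite{CV99}. For $\sigma>0$, the radial self-similar solutions have recently been classified by Iagar and Munteanu \cite{IM26b}, who also announce a study of their domains of attraction.

\medskip

In the last range the problem has remained open for $N\geq2$, even if $\sigma=0$, as recorded in \cite{IM26a, IM26b}. The obstruction is geometric. On the line, the layer is attached to a point. In higher dimensions it is attached to the boundary of the \emph{final positivity set}
$$
\Omega:=\bigcup_{t>0}\Omega(t), \qquad \Omega(t):=\{x\in\real^N:u(x,t)>0\},
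$$
which depends on the whole history of the solution and might a priori be very irregular. The regularity theory for the porous medium equation \cite{CVW87, CW90, KKV18, LWZ26} concerns moving interfaces at finite times. It does not reach $\partial\Omega$, since the length over which the diffusion acts shrinks to zero as $t\to\infty$. We prove here that $\partial\Omega$ is nevertheless regular, and we identify the layer.

\medskip

\noindent \textbf{Main results.} We set
$$
\alpha:=\frac{1}{p-1}, \quad \beta:=\frac{m-p}{2(p-1)}, \quad \kappa:=\frac{\alpha}{\beta}=\frac{2}{m-p}, \quad c^*:=\alpha^{\alpha}.
$$
Two special solutions appear in the statements. The first one is the wave of \cite{CV96}: there are $\xi_0>0$ and a continuous function $F$, with $F=0$ on $(-\infty,\xi_0]$, $F>0$ on $(\xi_0,\infty)$ and $F(+\infty)=c^*$, such that
$$
H(y,t):=t^{-\alpha}F(yt^{\beta}), \qquad y\in\real, \ t>0,
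$$
solves $H_t=(H^m)_{yy}-H^p$. We extend $H$ by zero for $t\leq0$, and we call $H_{\nu}(x,t):=H(x\cdot\nu,t)$, $|\nu|=1$, a \emph{planar wave}. The second one is $U^*:=c^*t^{-\alpha}$ if $\sigma=0$, while for $\sigma>0$ it is the solution
\begin{gather*}
U^*(x,t):=t^{-\alpha_{\sigma}}f^*(|x|t^{\beta_{\sigma}}),\\
\alpha_{\sigma}:=\frac{\sigma+2}{\sigma(m-1)+2(p-1)}, \quad \beta_{\sigma}:=\frac{m-p}{\sigma(m-1)+2(p-1)},
\end{gather*}
of \cite[Theorem 1.1]{IM26b}. Here $f^*$ is the unique profile with $f^*(0)>0$, $(f^*)'(0)=0$ and $\xi^{\sigma\alpha}f^*(\xi)\to c^*$ as $\xi\to\infty$.

Let $\Sigma:=\supp u_0$ if $\sigma=0$ and $\Sigma:=\supp u_0\cup\{0\}$ if $\sigma>0$. Let $d(x):=\dist(x,\real^N\setminus\Omega)$, and let $\pi(x)$ be any point of $\partial\Omega$ nearest to $x$. The variable across the layer is
$$
\zeta(x,t):=d(x)\,a(\pi(x))^{(m-1)\alpha/2}\,t^{\beta}.
$$
Throughout the paper, \eqref{range} and \eqref{data} are in force and $u$ is the solution to Eq. \eqref{eq1} with initial condition $u_0$.

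\begin{theorem}\label{th.global}
There is $\gamma=\gamma(N,m,p)\in(0,1)$ with the following property. If
\begin{equation}\label{hull}
\conv\Sigma\subset\Omega,
\end{equation}
then $\Omega$ is a bounded open set of class $C^{1,\gamma}$ and
\begin{equation}\label{uniform}
\lim_{t\to\infty}\sup_{x\in\real^N}\left|\frac{u(x,t)}{U^*(x,t)}-\frac{F(\zeta(x,t))}{c^*}\right|=0.
\end{equation}
Moreover, for any $\eta\in(0,\xi_0)$ and all sufficiently large $t$,
\begin{equation}\label{interface}
\{x:\zeta(x,t)\geq\xi_0+\eta\}\subset\Omega(t)\subset\{x:\zeta(x,t)\geq\xi_0-\eta\}.
\end{equation}
\end{theorem}

Thus, to leading order, the solution remembers its initial condition only through $\Omega$. Condition \eqref{hull} is generic, see Proposition \ref{prop.generic} below. It is also not needed for the local form of the result, which concerns the part of the final boundary created by the evolution,
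$$
\Gamma:=\partial\Omega\setminus\Sigma.
$$
We say that $x_0\in\Gamma$ is \emph{regular} if the complement of $\Omega$ almost contains a half-ball along some sequence of scales, that is,
\begin{equation}\label{regular}
\liminf_{r\to0}\ \min_{|e|=1}\ r^{-N}\left|\{x\in\Omega\cap B_r(x_0):(x-x_0)\cdot e<0\}\right|=0.
\end{equation}

\begin{theorem}\label{th.local}
For every $u_0$ as in \eqref{data} the following statements hold.

(a) The quantity $t^{\beta}\dist(x_0,\Omega(t))$ stays between two positive constants as $t\to\infty$, locally uniformly for $x_0\in\Gamma$.

(b) Every point of $\partial\Omega\setminus\conv\Sigma$ is regular.

(c) In a neighborhood of a regular point, $\Omega$ is, up to a rotation, the region above the graph of a $C^{1,\gamma}$ function.

(d) Every regular point is the center of a ball $B$ such that
\begin{equation}\label{layer}
\lim_{t\to\infty}\sup_{x\in B}\left|(a(x)t)^{\alpha}u(x,t)-F(\zeta(x,t))\right|=0
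\end{equation}
and \eqref{interface} holds inside $B$.
\end{theorem}

Condition \eqref{regular} is clearly necessary for (c), and it may fail inside the convex hull. For example, if $\sigma=0$ and $u_0=\mathbf{1}_{B_1}$, then $\Omega=B_R$ for some $R>1$. The sum of the translates of this solution by $\pm Re_1$ is again a solution, and its final positivity set consists of two tangent balls.

When $u$ is magnified around a point of $\Gamma$, the initial support is sent to infinity. The limits are non-trivial solutions to
\begin{equation}\label{eq.hom}
\partial_tU=\Delta U^m-U^p \quad \mbox{in } \real^N\times\real
\end{equation}
such that, for some $M>0$,
\begin{equation}\label{bounds}
U=0 \ \mbox{ for } t\leq0, \qquad 0\leq U(x,t)\leq M\min\{|x|^{\kappa},t^{-\alpha}\} \ \mbox{ for } t>0.
\end{equation}
We denote by $\G_M$ the class of solutions to \eqref{eq.hom}-\eqref{bounds} for which the origin lies in the closure of $\bigcup_t\{U(\cdot,t)>0\}$. The core of the paper is the following Liouville theorem, in which self-similarity is not assumed.

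\begin{theorem}\label{th.Liouville}
Let $U\in\G_M$. Assume that $U$ is non-decreasing in all the directions of a non-empty open cone of $\real^N$, or that $U$ vanishes for all times on a half-space. Then $U$ is a planar wave.
\end{theorem}

In particular, there are no conical waves in $\G_M$ which are monotone in this sense, and this is why no corners survive outside the convex hull. Our last statement shows that the hypotheses \eqref{hull} and \eqref{regular} are typically fulfilled.

\begin{proposition}\label{prop.generic}
(a) For any $u_0$ as in \eqref{data}, the initial condition $\lambda u_0$ satisfies \eqref{hull} if $\lambda$ is large.

(b) Let $K\ni0$ be a compact convex set with non-empty interior. Among the data supported in $K$, those for which $K\subset\Omega$ form an open and dense set in the $L^{\infty}$ norm. This set contains all the data with positive essential infimum on $K$.

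(c) Let $N\geq2$ and let $u_0$ be continuous. For almost every $\lambda\in(0,1)$, the solution with initial condition $u_0^{\lambda}(x):=e^{\lambda}\max_{|y-x|\leq\lambda}u_0(y)$ is such that $\mathcal{H}^{N-1}$-almost every point of $\Gamma$ is regular.
\end{proposition}

\noindent \textbf{Remark.} We do not classify the non-regular points, nor do we treat $\partial\Omega\cap\Sigma$, where either the interface never moves or the weight vanishes. Higher regularity of $\partial\Omega$ and rates of convergence in \eqref{uniform} are also left open.

\medskip

The general plan, that is, blow-up followed by a boundary Harnack principle for the derivatives, comes from the obstacle problem \cite{AC85, Ca98}. Here the derivatives solve a parabolic equation which degenerates on a moving interface of unknown regularity. The new point is that, in the norm $\sup_t\|\cdot\|_{L^1}$, the region $\{U\leq\delta\}$ contributes only a factor $\delta^{m-p}$, so that no regularity of the moving interface is ever needed. We combine this fact with the iteration of ``almost positivity'' due to De Silva and Savin \cite{DS20}. We also use Aleksandrov reflection as in \cite{CVW87}. The one-dimensional step relies on intersection comparison with a delayed solution, an idea from \cite{CV96} (see also \cite{IM26b}), arranged as in the ``steepest solution'' arguments of \cite{DGM14}.

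\section{Basic tools and barriers}

Rescalings of Eq. \eqref{eq1} lead to equations of the form
\begin{equation}\label{eq.b}
\partial_tv=\Delta v^m-b(x)v^p
\end{equation}
with a continuous coefficient $b\geq0$. A \emph{solution} in an open set is a continuous function $v\geq0$ with $\nabla v^m\in L^2_{\rm loc}$ which satisfies \eqref{eq.b} in distributions. We put $\nabla v:=0$ on $\{v=0\}$. The following facts are standard.

\smallskip

(F1) The Cauchy problem is well posed for bounded data, with continuous dependence in $L^1_{\rm loc}$ for uniformly bounded data. The comparison principle holds for bounded sub- and supersolutions, in $\real^N$ and in balls. See \cite[Section 2]{ILS24} and \cite{Ot96}.

(F2) Locally uniformly bounded weak solutions with locally uniformly bounded coefficients are locally equicontinuous \cite{DB83, Sa83}. If the coefficients converge, the limits are solutions. If they converge smoothly, so do the solutions on the positivity set of the limit.

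(F3) Two solutions $v$, $\tilde v$ with coefficients $b$, $\tilde b$ satisfy Kato's inequality \cite{Ot96, ILS24}
\begin{equation}\label{Kato}
\partial_t(v-\tilde v)_+\leq\Delta(v^m-\tilde v^m)_++(\tilde b-b)_+\tilde v^p \quad \mbox{in distributions}.
\end{equation}

If $v=\tilde v$ on the boundary of a half-space $\Pi$, then \eqref{Kato} remains true when the three positive parts are multiplied by $\mathbf{1}_{\Pi}$. Indeed, multiply the test function by $\min\{1,\dist(x,\real^N\setminus\Pi)/\eps\}$. This function is concave in $\Pi$, and the term containing its gradient tends to zero with $\eps$ because $(v^m-\tilde v^m)_+$ is continuous and vanishes on $\partial\Pi$.

\begin{lemma}\label{lem.decay}
There is $C=C(N,m,p,\sigma)$ such that $u(x,t)\leq C\min\{t^{-\alpha_{\sigma}},(a(x)t)^{-\alpha}\}$.
\end{lemma}
\begin{proof}
For $\sigma=0$ we compare with $c^*t^{-\alpha}$. Let $\sigma>0$. The function $\overline u=t^{-\alpha_{\sigma}}f(xt^{\beta_{\sigma}})$ is a supersolution where
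$$
\mathcal{N}f:=\Delta f^m+\alpha_{\sigma}f-\beta_{\sigma}\xi\cdot\nabla f-|\xi|^{\sigma}f^p\leq0.
$$
Take $0\leq\psi\in C_c^{\infty}(\real^N)$ with $\Delta\psi\leq-2\alpha_{\sigma}$ in $B_1$, and set $f_1:=(A^m+A\psi)^{1/m}$. As $A\to\infty$, we have uniformly $\mathcal{N}f_1\leq A(\Delta\psi+\alpha_{\sigma}+o(1))-|\xi|^{\sigma}A^p$, which is negative for $A$ large. Fix such an $A$ and set $f_2:=A'|\xi|^{-\sigma\alpha}$. Since $\alpha_{\sigma}+\sigma\alpha\beta_{\sigma}=\alpha$,
$$
\mathcal{N}f_2\leq f_2\left(Cf_2^{m-1}|\xi|^{-2}+\alpha-(A')^{p-1}\right).
$$
For $A'$ large, the set $\{f_2<2\sup f_1\}$ lies outside $B_1$ and $\mathcal{N}f_2\leq0$ on it. Hence $f=\min\{f_1,f_2\}$ gives a supersolution $\overline u$, which tends to infinity locally uniformly as $t\to0$. Therefore $u(\cdot,t)\leq\overline u(\cdot,t+\tau)$ for all small $\tau>0$, and we let $\tau\to0$.
\end{proof}

\begin{lemma}\label{lem.barriers}
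Let $v$ solve \eqref{eq.b} for $x$ in a neighborhood of $\overline{B}_r(y)$. There are $c_0,c_1>0$, depending only on $N$, $m$, $p$, such that:

(a) If $b\leq b_1$ and $v(\cdot,t_0)\geq\mu>0$ in $B_r(y)$, then $v\geq c(1+t-t_0)^{-\alpha}$ in $B_{r/2}(y)\times[t_0,\infty)$, where $c>0$ depends only on $N$, $m$, $p$, $r$, $\mu$, $b_1$.

(b) If $v=0$ for $t\leq0$ and $v\leq c_0(r^2/T)^{1/(m-1)}$ in $B_r(y)\times[0,T]$, then $v(y,t)=0$ for $t\leq T$.

(c) If $v=0$ for $t\leq0$, $b\geq1/2$ and $v\leq c_1r^{\kappa}$ in $B_r(y)\times\real$, then $v(y,\cdot)\equiv0$.
\end{lemma}
\begin{proof}
For (a), the function $\psi:=(1-|x-y|^2/r^2)_+$ satisfies $\Delta\psi^3\geq-Cr^{-2}\psi^3$. With $s:=1+t-t_0$ and $w:=\eps s^{-\alpha}\psi^{3/m}$, we get
$$
\partial_tw-\Delta w^m+bw^p\leq s^{-1}w\left(-\alpha+Cr^{-2}\eps^{m-1}+b_1\eps^{p-1}\right)\leq0
$$
for $\eps\leq\mu$ small, so $v\geq w$. For (b), compare with $c_0(|x-y|^2/(T-t))^{1/(m-1)}$, which solves the porous medium equation for a suitable $c_0$. For (c), compare with $c_1|x-y|^{\kappa}$, which is a supersolution for $c_1$ small because $\kappa m-2=\kappa p$.
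\end{proof}

By (a), positivity sets are non-decreasing in time. By (c), applied with $r$ large and $y$ far from $\Sigma$, the open set $\Omega$ is bounded. The next lemma identifies the behavior away from the layer.

\begin{lemma}\label{lem.interior}
Let $v_k$ solve \eqref{eq.b} in $B_{2r}\times(0,\infty)$, with coefficients $b_k$ which are equi-Lipschitz and lie between two positive constants. Assume that $v_k\leq Mt^{-\alpha}$ and that $v_k(\cdot,T)\geq\mu$ in $B_r$, for fixed $r,M,T,\mu>0$. Then $(b_k(0)t_k)^{\alpha}v_k(0,t_k)\to c^*$ whenever $t_k\to\infty$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.barriers}(a) and (F2), the functions $t_k^{\alpha}v_k(t_k^{-\beta}x,t_kt)$ converge along subsequences to a solution $v$ in $\real^N\times(0,\infty)$, with constant coefficient $b=\lim b_k(0)$ and $ct^{-\alpha}\leq v\leq Mt^{-\alpha}$. Compare $v$ for $t\geq\tau$ with the flat solutions $(A^{1-p}\tau+(p-1)b(t-\tau))^{-\alpha}$, $A\in\{c,M\}$. Letting $\tau\to0$ gives $v=c^*(bt)^{-\alpha}$.
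\end{proof}

\section{A rescaled formulation. Blow-up limits}

We write $Q_r:=B_r\times\real$ and
$$
\|g\|_r:=\sup_{t\in\real}\int_{B_r}|g(x,t)|\,dx, \qquad \T_rv(x,t):=r^{-\kappa}v(rx,r^{-1/\beta}t), \qquad n:=N+\kappa-1.
$$
The scaling $\T_r$ preserves $\G_M$ and fixes the planar waves. Moreover, $\|\nabla\T_rv\|_R=r^{-n}\|\nabla v\|_{rR}$.

\subsection{Growth and non-degeneracy}

Extended by zero for $t\leq0$, the function $u$ is a solution in $(\real^N\setminus\Sigma)\times\real$. For $z\in\Gamma$ and $r>0$ we define
\begin{equation}\label{rescale}
u_{z,r}(x,t):=\Lambda^{-1}u(z+rx,r^2\Lambda^{1-m}t), \qquad \Lambda:=(a(z)r^2)^{1/(m-p)}.
\end{equation}
It solves \eqref{eq.b} with $b(x)=a(z+rx)/a(z)$, and $\T_su_{z,r}=u_{z,sr}$.

\begin{lemma}\label{lem.growth}
Let $G\subset\Gamma$ be compact. There are $r_0,M>0$ such that, for $z\in G$ and $r\leq r_0$, the function $v=u_{z,r}$ satisfies \eqref{bounds} in $Q_{r_0/r}$, and
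\begin{equation}\label{nondeg}
\sup_{Q_R}v\geq c_1R^{\kappa}
\end{equation}
for $0<R\leq r_0/r$.
\end{lemma}
\begin{proof}
Choose $r_0$ so that $B_{2r_0}(z)\cap\Sigma=\emptyset$ and $1/2\leq a/a(z)\leq2$ in $B_{2r_0}(z)$, for all $z\in G$. Lemma \ref{lem.decay} gives $v\leq Mt^{-\alpha}$. Lemma \ref{lem.barriers}(c), applied at points of $\Omega$ tending to $z$, gives \eqref{nondeg}.

It remains to bound $r^{-\kappa}S(z,r)$, where $S(z,r):=\sup_{B_r(z)\times\real}u$. Assume that $r_k^{-\kappa}S(z_k,r_k)\to\infty$ for some $z_k\in G$, $r_k\leq r_0$. Replacing $r_k$ by an almost maximizing radius in $[r_k,r_0]$, and writing $S_k:=S(z_k,r_k)$, we may assume that
$$
S(z_k,r)\leq2(r/r_k)^{\kappa}S_k \quad \mbox{for } r_k\leq r\leq r_0.
$$
Since $u$ is bounded, $r_k\to0$. Pick $t_k$ with $\sup_{B_{r_k}(z_k)}u(\cdot,t_k)\geq S_k/2$. The functions
$$
v_k(x,t):=S_k^{-1}u(z_k+r_kx,t_k+r_k^2S_k^{1-m}t)
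$$
are locally uniformly bounded, and they solve \eqref{eq.b} with coefficients of order $(r_k^{-\kappa}S_k)^{p-m}\to0$. A subsequence thus converges to a solution $v$ of the porous medium equation in $\real^N\times\real$ with $v(\cdot,0)\not\equiv0$. Comparison with a Barenblatt solution shows that $v(0,t)>0$ for large $t$. But $v_k(0,\cdot)\equiv0$ since $z_k\notin\Omega$, a contradiction.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.local}(a)]
Let $z\in G$ and $r\leq r_0/4$. By \eqref{bounds} and Lemma \ref{lem.barriers}(b), $u_{z,r}$ vanishes in $B_1$ up to a time $T_1>0$ independent of $z$ and $r$. If $MT_2^{-\alpha}<c_1$, then \eqref{nondeg} shows that $u_{z,r}$ is positive somewhere in $B_1\times(0,T_2)$, hence somewhere in $B_1\times\{T_2\}$. The conclusion follows, as the time unit $r^2\Lambda^{1-m}$ in \eqref{rescale} is comparable to $r^{-1/\beta}$.
\end{proof}

By Lemma \ref{lem.barriers}(c), a solution to \eqref{eq.hom}-\eqref{bounds} belongs to $\G_M$ if and only if it satisfies \eqref{nondeg} for all $R>0$. From now on, convergence of rescaled solutions means uniform convergence on every $Q_R$. By (F2) and the decay in time, $\G_M$ is compact. Likewise, if $z_k\in G$ and $r_k\to0$, a subsequence of $u_{z_k,r_k}$ converges to an element of $\G_M$. When $z_k\equiv z$, we call such a limit a \emph{blow-up} at $z$.

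\subsection{Integral estimates for the derivatives}

The following elementary inequality is used repeatedly. If $v$ satisfies \eqref{bounds} in $Q_r$ and $g\geq0$, then
\begin{equation}\label{small}
\iint_{Q_r\cap\{v\leq\delta\}}v^{m-1}g\leq\|g\|_r\int_0^{\infty}\min\{\delta,Mt^{-\alpha}\}^{m-1}dt=C_M\,\delta^{m-p}\|g\|_r.
\end{equation}
The integral converges precisely because $p<m$.

\begin{lemma}\label{lem.deriv}
Let $v$ solve \eqref{eq.b} and satisfy \eqref{bounds} in $Q_R$, with $b$ smooth and Lipschitz. There is $C_0=C_0(N,m)$ such that, for $e\in\real^N$ and $2r<R$,
\begin{equation}\label{deriv}
\|(\partial_ev)_+\|_r\leq\frac{C_0}{r^2}\iint_{Q_{2r}}v^{m-1}(\partial_ev)_++\iint_{Q_{2r}}|\partial_eb|v^p.
\end{equation}
Moreover, $\|\nabla v\|_r$ is bounded in terms of $N$, $m$, $p$, $M$, $r$, $R$ and $\sup|\nabla b|$. In particular,
\begin{equation}\label{BV}
\|\nabla U\|_r\leq C(N,m,p,M)\,r^n \quad \mbox{for all } U\in\G_M, \ r>0.
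\end{equation}
\end{lemma}
\begin{proof}
Let $\phi\in C_c^{\infty}(B_R)$ be equal to one on a neighborhood of $\overline B_{2r}$. Testing the equation with $v^m\phi^2$ gives
$$
\frac{1}{m+1}\frac{d}{dt}\int v^{m+1}\phi^2+\frac12\int|\nabla v^m|^2\phi^2\leq2\int v^{2m}|\nabla\phi|^2.
$$
Hence $\iint|\nabla v^m|^2\phi^2$ is bounded over $0<t<1$, and it is at most $CT^{-\alpha(m+1)}$ over $T<t<2T$ if $T\geq1$. Since $\alpha(m+1)>1$, the Cauchy-Schwarz inequality and a dyadic summation yield $\iint|\nabla v^m|\phi\leq C$.

Now apply \eqref{Kato} to $v(\cdot+he,\cdot)$ and $v$, on the time interval $(-\infty,T)$. Take as test function a cut-off $\varphi(x)$ supported in $B_{2r}$, equal to one on $B_r$, with $m|\Delta\varphi|\leq C_0r^{-2}$. Divide by $h$ and let $h\downarrow0$. The difference quotients of $v^m$ converge in $L^1(Q_{2r})$ to $mv^{m-1}\partial_ev$, and Fatou's lemma applies to the left-hand side. This proves \eqref{deriv}, whose right-hand side is bounded by the first part and by $p\alpha>1$. Finally, \eqref{BV} follows by scaling.
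\end{proof}

\begin{lemma}\label{lem.limit}
Let the solutions $v_k$ satisfy \eqref{bounds} and converge uniformly to $U$ in $Q_R$. Let $g_k\geq0$ be such that $\|g_k\|_R$ is bounded and $g_k\to g$ locally uniformly in $Q_R\cap\{U>0\}$. Then $\iint_{Q_r}v_k^{m-1}g_k\to\iint_{Q_r}U^{m-1}g$ for every $r<R$.
\end{lemma}
\begin{proof}
The convergence is uniform on the compact set $\overline Q_r\cap\{U\geq\delta\}$. By \eqref{small} and Fatou's lemma, the rest of $Q_r$ contributes $O(\delta^{m-p})$ to both integrals, for $k$ large.
\end{proof}

\section{Preparatory results on the linearized equation}\label{sec.linear}

Fix $M>0$ and an open convex cone $\mathcal{C}\ni e_N$. Let $\M$ be the set of those $U\in\G_M$ such that $U(x+e,t)\geq U(x,t)$ for all $x$, $t$ and $e\in\mathcal{C}$. This set is compact and invariant under $\T_r$. In this section, constants depend only on $N$, $m$, $p$, $M$ and $\mathcal{C}$, unless otherwise indicated.

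For $U\in\M$, the function $\rho:=\partial_NU\geq0$ solves
\begin{equation}\label{lin}
\partial_tW=\Delta(mU^{m-1}W)-pU^{p-1}W \quad \mbox{in } \{U>0\}.
\end{equation}
On compact subsets of $\{U>0\}$, this equation is uniformly parabolic with smooth coefficients. Our aim is to show that its other solutions look like multiples of $\rho$ at small scales.

\begin{lemma}\label{lem.geom}
There are $\tau>0$ and a positive multiple $y$ of $e_N$ such that every $U\in\M$ satisfies
$$
U=0 \ \mbox{ on } \overline B_2\times(-\infty,2\tau], \qquad U>0 \ \mbox{ on } \overline B_2(y)\times[\tau,\infty).
$$
Moreover, $\rho>0$ in $\{U>0\}$.
\end{lemma}
\begin{proof}
Lemma \ref{lem.barriers}(b) provides $\tau$. Choose $R$ with $c_1R^{\kappa}>M\tau^{-\alpha}$. By \eqref{nondeg}, $U$ is positive at some point $(x_1,t_1)\in B_R\times(0,\tau)$, hence on $\{x_1\}\times[\tau,\infty)$. It suffices to take $y$ with $\overline B_{R+2}(y)\subset\mathcal{C}$.

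Next, $\{U(\cdot,t)>0\}$ is connected, since any two translates of $\mathcal{C}$ intersect. If $\rho(\cdot,t)$ vanished at one of its points, it would vanish on all of it, by the strong maximum principle. Then $U(\cdot,t)$ would be a positive constant on a line parallel to $e_N$. This is impossible, as the line meets $-\mathcal{C}$, where $U\leq U(0,t)=0$.
\end{proof}

We fix the following notation:
$$
P:=(y,\tau), \qquad L:=|y|+3, \qquad \K_{\delta}(U):=\{(x,t):|x|\leq2,\ U(x,t)\geq\delta\}.
$$
By compactness of $\M$, the values $U(P)$ and $\rho(P)$ lie between positive constants. Note that $P$ is earlier than all the sets $\K_{\delta}(U)$.

\begin{lemma}\label{lem.Harnack}
For every $\delta>0$ there is $c(\delta)>0$ with the following property. If $U\in\M$, $W$ solves \eqref{lin} in $Q_L\cap\{U>0\}$ and $\|W_-\|_L\leq c(\delta)W(P)$, then $W\geq c(\delta)W(P)$ on $\K_{\delta}(U)$.
\end{lemma}
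\begin{proof}
If $W(P)=0$, then $W\geq0$ and there is nothing to prove. So, if the statement fails, there are $U_k\to U$ in $\M$, solutions $W_k$ and points $X_k\in\K_{\delta}(U_k)$ such that
$$
W_k(P)=1, \quad \|(W_k)_-\|_L\to0, \quad W_k(X_k)\leq1/k, \quad X_k\to(x,t)\in\K_{\delta}(U).
$$
By Lemma \ref{lem.geom} and monotonicity, $t\geq2\tau$ and the polygonal line through $P$, $(y,t)$, $(y+x,t)$, $(x,t)$ lies in the open set $Q_L\cap\{U>0\}$. A small deformation turns it into a path from $P$ to $(x,t)$ along which time increases strictly. In a neighborhood of this path, $\rho_k\to\rho>0$, and $(W_k)_-\to0$ uniformly by the local $L^1$-$L^{\infty}$ estimate for subsolutions. Hence $W_k+\eta_k\rho_k\geq0$ there for some $\eta_k\to0$. The interior Harnack inequality along the path gives $\liminf W_k(X_k)>0$, a contradiction.
\end{proof}

We now impose a condition which expresses that no mass enters through the interface. We call $W$ \emph{admissible} for $U$ in $Q_R$ if it solves \eqref{lin} in $Q_R\cap\{U>0\}$, vanishes where $U=0$, has $\|W\|_R<\infty$, and if
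\begin{equation}\label{adm}
\|V\|_r\leq\frac{C_0}{r^2}\iint_{Q_{2r}}U^{m-1}V \quad \mbox{for } V=(W-\lambda\rho)_{\pm}, \ \lambda\in\real, \ 2r<R.
\end{equation}
Linear combinations of $W$ and $\rho$ are then admissible, and $r\T_rW$ is admissible for $\T_rU$ in $Q_{R/r}$. For integers $j\geq0$ we write
$$
U_j:=\T_{L^{-j}}U, \qquad W_j:=L^{-j}\T_{L^{-j}}W,
$$
and we use the second notation also for $V$ and $\rho$, so that $\rho_j=\partial_NU_j$. If $R=L$ and a function $V$ as in \eqref{adm} vanishes on $\K_{\delta}(U)$, then \eqref{adm} and \eqref{small} give
\begin{equation}\label{gain}
\|V_1\|_L=L^n\|V\|_1\leq C_1\delta^{m-p}\|V\|_L,
\end{equation}
with $C_1$ independent of $\delta$.

\begin{lemma}\label{lem.positive}
There are $\delta,\eps_0>0$, with $C_1\delta^{m-p}\leq1/2$, such that the following holds. If $W$ is admissible for $U\in\M$ in $Q_L$ and $\|W_-\|_L\leq\eps_0W(P)$, then $W_j\geq0$ on $\K_{\delta}(U_j)$ for every $j\geq0$.
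\end{lemma}
\begin{proof}
Let $P':=(y/L,L^{1/\beta}\tau)$. Since $U(P')=L^{-\kappa}U_1(P)$, there is $\delta_0>0$ such that $P'\in\K_{\delta_0}(U)$ for all $U\in\M$. Set $q:=\min\{1/2,L^{\kappa-1}c(\delta_0)\}$. Then choose $\delta$ with $C_1\delta^{m-p}\leq q$, and finally $\eps_0:=\min\{c(\delta_0),c(\delta)\}$.

Lemma \ref{lem.Harnack} gives $W\geq0$ on $\K_{\delta}(U)$ and $W_1(P)=L^{\kappa-1}W(P')\geq qW(P)$. Hence, by \eqref{gain},
$$
\|(W_1)_-\|_L\leq q\|W_-\|_L\leq\eps_0qW(P)\leq\eps_0W_1(P).
$$
Thus $W_1$ satisfies the same hypothesis with respect to $U_1$, and we iterate.
\end{proof}

\begin{proposition}\label{prop.BH}
There are $\gamma_0,C>0$ such that, if $W$ is admissible for $U\in\M$ in $Q_R$, then
$$
\min_{\lambda\in\real}\ r^{-n}\|W-\lambda\rho\|_r\leq C\left(\frac{r}{R}\right)^{\gamma_0}R^{-n}\|W\|_R, \qquad 0<r\leq R.
$$
\end{proposition}
\begin{proof}
By scaling we take $R=L$. Let $\delta$, $\eps_0$ be as in Lemma \ref{lem.positive}. We say that $W$ is \emph{trapped} in $[\lambda_1,\lambda_2]$ if
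$$
\lambda_1\rho_j\leq W_j\leq\lambda_2\rho_j \quad \mbox{on } \K_{\delta}(U_j) \ \mbox{ for all } j\geq0,
$$
and
$$
\|(W-\lambda_1\rho)_-\|_L+\|(W-\lambda_2\rho)_+\|_L\leq\lambda_2-\lambda_1.
$$
In that case $\|W-\lambda_1\rho\|_L\leq C(\lambda_2-\lambda_1)$, by \eqref{BV}.

\step{Step 1. The initial interval.} Interior estimates near $P$ give $|W(P)|\leq C\|W\|_L$. Since $\rho(P)\geq c$, Lemma \ref{lem.positive} applies to both functions $A\rho\pm W$ if $A=C'\|W\|_L$ with $C'\geq1$ large. Hence $W$ is trapped in $[-A,A]$.

\step{Step 2. Shrinking the interval.} We claim that there are $J\in\mathbb{N}$ and $\omega\in(0,1)$ such that, if $W$ is trapped in an interval of length $l$, then $W_J$ is trapped in an interval of length $(1-\omega)l$. We may assume that the first interval is $[0,1]$. Applying \eqref{gain} $J$ times, we get
$$
\|(W_J)_-\|_L+\|(W_J-\rho_J)_+\|_L\leq2^{-J}.
$$
Replacing $W$ by $\rho-W$ if necessary, we assume that $W_J(P)\geq\rho_J(P)/2$. For $\omega\leq1/4$, the function $\widetilde W:=W_J-\omega\rho_J$ satisfies
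$$
\widetilde W(P)\geq\rho_J(P)/4\geq c, \qquad \|\widetilde W_-\|_L+\|(W_J-\rho_J)_+\|_L\leq2^{-J}+C\omega.
$$
Fix $J$ and $\omega$ so that $2^{-J}+C\omega\leq\min\{\eps_0c,1/2\}$. Lemma \ref{lem.positive} then applies to $\widetilde W$, and $W_J$ is trapped in $[\omega,1]$.

\step{Step 3. End of the proof.} By induction,
$$
\min_{\lambda}\|W_{iJ}-\lambda\rho_{iJ}\|_L\leq C(1-\omega)^i\|W\|_L, \qquad i\geq0.
$$
This is the assertion for $r=L^{1-iJ}$, with $\gamma_0$ defined by $L^{-J\gamma_0}=1-\omega$. The intermediate radii only change the constant.
\end{proof}

\section{Proof of Theorem \ref{th.Liouville}}

We begin with dimension one, where no monotonicity is required.

\begin{lemma}\label{lem.1D}
Let $N=1$, and let $U\not\equiv0$ solve \eqref{eq.hom}-\eqref{bounds} and vanish for $x\leq0$. Then $U(x,t)=H(x-h,t)$ for some $h\geq0$.
\end{lemma}
\begin{proof}
Note that $H$ itself satisfies the hypotheses, for some $M$. Let $V$ and $\widetilde V$ be spatial translates of any two such solutions. We claim that
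\begin{equation}\label{steep}
\mbox{there are no } t>0, \ x<x' \mbox{ with } (V-\widetilde V)(x,t)>0>(V-\widetilde V)(x',t).
\end{equation}
By Lemma \ref{lem.barriers}(b), $V(\cdot,\eps)$ vanishes on $(-\infty,x_{\eps}]$, where $x_{\eps}\to\infty$ as $\eps\to0$. Fix $s>0$, and let $v_{\eps}$ be the bounded solution for $t>\eps$ with
$$
v_{\eps}(x,\eps)=\min\{1,(x_{\eps}-x)_+\}\,\widetilde V(x,s).
$$
At $t=\eps$, the difference $V-v_{\eps}$ is non-positive to the left of $x_{\eps}$ and non-negative to the right of it.

Add a constant $\eta>0$ to both data at $t=\eps$. The resulting solutions are bounded and, on bounded time intervals, bounded away from zero. Their difference $w$ thus solves a linear uniformly parabolic equation. By the maximum principle, each component of $\{w\neq0\}$ in $\real\times[\eps,t]$ meets the initial line. If $w(x,t)>0>w(x',t)$ with $x<x'$, a path in $\{w>0\}$ would join $(x,t)$ to the right of $x_{\eps}$, and a path in $\{w<0\}$ would join $(x',t)$ to the left of $x_{\eps}$. These paths would cross, which is absurd. Property \eqref{steep} is stable under pointwise limits, so letting $\eta\to0$ proves it for $V-v_{\eps}$. By (F1) and (F2), $v_{\eps}(x,t)\to\widetilde V(x,t+s)$ as $\eps\to0$. Letting finally $s\to0$, we obtain \eqref{steep}.

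The roles of $V$ and $\widetilde V$ can be exchanged. Hence $U(\cdot,t)-H(\cdot-h,t)$ does not change sign, for any $t>0$ and $h\in\real$. Fix $t>0$. We have $U(\cdot,t)\not\equiv0$, since otherwise $U$ would vanish later by (F1) and earlier by Lemma \ref{lem.barriers}(a). The closed sets
$$
\{h:U(\cdot,t)\geq H(\cdot-h,t)\}, \qquad \{h:U(\cdot,t)\leq H(\cdot-h,t)\}
$$
cover $\real$. The first omits all very negative $h$ and the second omits all large $h$. So both are non-empty and they have a common point $h(t)$, that is, $U(\cdot,t)=H(\cdot-h(t),t)$. By uniqueness for the Cauchy problem, $h(t)$ is constant. It is non-negative because $U$ vanishes for $x\leq0$.
\end{proof}

Suppose that $U\in\G_M$ depends only on $x\cdot\nu$ and $t$, for some unit vector $\nu$. By Lemma \ref{lem.barriers}(b), $U$ vanishes for $|x\cdot\nu|\leq ct^{-\beta}$. Its restrictions to the two half-spaces, extended by zero, are therefore solutions, and Lemma \ref{lem.1D} gives
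\begin{equation}\label{twosided}
U=H(x\cdot\nu-h_1,t)+H(-x\cdot\nu-h_2,t), \quad h_1,h_2\in[0,\infty], \quad \min\{h_1,h_2\}=0,
\end{equation}
where a term with $h_i=\infty$ is absent.

\begin{proof}[Proof of Theorem \ref{th.Liouville}]
\textbf{Step 1. Monotone solutions.} After a rotation, $U\in\M$ for some cone $\mathcal{C}$. For $i<N$, the function $W=\partial_iU$ is admissible in every $Q_R$, by \eqref{deriv} with $e=\pm(e_i-\lambda e_N)$. By \eqref{BV}, $R^{-n}\|W\|_R$ is bounded. Letting $R\to\infty$ in Proposition \ref{prop.BH}, we find $\partial_iU=\lambda_i\partial_NU$ for some constant $\lambda_i$. Thus $U$ is constant in the $N-1$ directions $e_i-\lambda_ie_N$ and has the form \eqref{twosided}. By monotonicity only one term is present, so $U$ is a planar wave.

\step{Step 2. Solutions vanishing on a half-space.} Let $U$ vanish for $x_N\leq-h$. The family $\G_M$ is equicontinuous in $Q_3$. Hence, given $\delta>0$, there is $\eps>0$ such that
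\begin{equation}\label{thin}
U\leq\delta R^{\kappa} \quad \mbox{in } Q_{2R}\cap\{x_N\leq\eps R\}, \ \mbox{ for all large } R.
\end{equation}
Let $|e|=1$, $|e-e_N|<\eps/4$, $\lambda\in\real$ and $\Pi:=\{x\cdot e<\lambda\}$. Let $\widehat U$ be the reflection of $U$ across $\partial\Pi$, and $V:=(U-\widehat U)_+\mathbf{1}_{\Pi}$. For $R$ large, $\Pi\cap B_{2R}\subset\{x_N\leq\eps R\}$. Kato's inequality in $\Pi$, \eqref{thin} and \eqref{small} then give
$$
\|V\|_R\leq\frac{C_0}{R^2}\iint_{Q_{2R}}U^{m-1}V\leq C_0C_M\delta^{m-p}\|V\|_{2R}.
$$
Choose $\delta$ with $C_0C_M\delta^{m-p}<2^{-N-\kappa}$. Since $\|V\|_R\leq CR^{N+\kappa}$, iteration yields $V\equiv0$. As $\lambda$ is arbitrary, $U$ is non-decreasing in the direction $e$. These directions generate an open cone, and Step 1 applies.
\end{proof}

Step 2, applied to $H_{e_N}$, shows in particular that $F$ is non-decreasing. Proposition \ref{prop.BH} therefore holds for $U=H_{e_N}$, with constants depending only on $N$, $m$ and $p$.

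\section{Proof of Theorem \ref{th.local}: regularity}

We show that a single planar blow-up forces regularity in a whole neighborhood. Fix a compact set $G\subset\Gamma$, and let $r_0$, $M$ be as in Lemma \ref{lem.growth}. For a unit vector $\nu$, define
$$
D(v,\nu):=\sup_{Q_2}|v-H_{\nu}|, \qquad E(v,\nu):=\|\nabla v-(\nu\cdot\nabla v)\nu\|_1,
$$
and let $D(v)$, $E(v)$ be their minima over $\nu$. For $s\leq1$ we have
\begin{equation}\label{trivial}
D(\T_sv)\leq s^{-\kappa}D(v), \qquad E(\T_sv)\leq s^{-n}E(v).
\end{equation}
For $z\in G$ and $0<r\leq r_0/3$, the quantity $D(u_{z,r})$ is continuous in $(z,r)$, and $E(u_{z,r})$ is bounded by Lemma \ref{lem.deriv}.

\begin{lemma}\label{lem.excess}
There are $\theta=\theta(N,m,p)\in(0,1/4)$ and $\eps_1\in(0,r_0/3)$ such that, if $z\in G$, $r\leq\eps_1$ and $D(u_{z,r})\leq\eps_1$, then
$$
E(u_{z,\theta r})\leq\tfrac12\max\{E(u_{z,r}),r^{1/2}\}.
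$$
\end{lemma}
\begin{proof}
If $N=1$, then $E\equiv0$, so let $N\geq2$. The number $\theta$ is fixed at the end. Assume that there are $v_k=u_{z_k,r_k}$ with $r_k\to0$, $D(v_k)\to0$ and
\begin{equation}\label{contra}
E(\T_{\theta}v_k)>\mu_k/2, \qquad \mu_k:=\max\{E(v_k),r_k^{1/2}\}.
\end{equation}
Up to a subsequence and a rotation, $v_k$ converges to an element of $\G_M$ which coincides with $U:=H_{e_N}$ in $Q_2$. All the derivatives of the coefficients $b_k$ are $O(r_k)$. By \eqref{deriv} and Lemma \ref{lem.limit}, $E(v_k,e_N)\to0$, so $\mu_k\to0$. By Fatou's lemma, the directions minimizing $E(v_k,\cdot)$ tend to $\pm e_N$. After further rotations tending to the identity, we may assume that $E(v_k)=E(v_k,e_N)$.

Fix $i<N$ and set $w_k:=\partial_iv_k/\mu_k$. Then $\|w_k\|_1\leq1$ and, in $\{v_k>0\}$,
$$
\partial_tw_k=\Delta(mv_k^{m-1}w_k)-pb_kv_k^{p-1}w_k-\mu_k^{-1}(\partial_ib_k)v_k^p.
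$$
Since $r_k/\mu_k\to0$, interior estimates show that a subsequence converges locally uniformly in $Q_1\cap\{U>0\}$ to a solution $W$ of \eqref{lin}. We extend $W$ by zero and note that $\|W\|_1\leq1$. For $\lambda\in\real$ we have
$$
w_k-\lambda\partial_Nv_k=\mu_k^{-1}\partial_ev_k, \qquad e=e_i-\lambda\mu_ke_N.
$$
Hence Fatou's lemma, \eqref{deriv} and Lemma \ref{lem.limit} give, for $r<1/2$,
\begin{equation}\label{strong}
\begin{split}
\|(W-\lambda\rho)_{\pm}\|_r&\leq\limsup_{k\to\infty}\|(w_k-\lambda\partial_Nv_k)_{\pm}\|_r\\
&\leq\frac{C_0}{r^2}\iint_{Q_{2r}}U^{m-1}(W-\lambda\rho)_{\pm}\leq C\|W-\lambda\rho\|_{2r}.
\end{split}
\end{equation}
The last inequality is \eqref{small} with $\delta=\sup_{Q_{2r}}U=Cr^{\kappa}$.

In particular, $W$ is admissible for $U$ in $Q_1$. By Proposition \ref{prop.BH}, there is $\lambda_i$ with $\|W-\lambda_i\rho\|_{2\theta}\leq C\theta^{n+\gamma_0}$. Then \eqref{strong} yields
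$$
\limsup_{k\to\infty}\mu_k^{-1}\|(\partial_i-\lambda_i\mu_k\partial_N)v_k\|_{\theta}\leq C\theta^{n+\gamma_0}.
$$
The vectors $e_i-\lambda_i\mu_ke_N$, $i<N$, form an asymptotically orthonormal basis of a hyperplane. Using its normal in the definition of $E$, we get $\limsup\mu_k^{-1}E(\T_{\theta}v_k)\leq C\theta^{\gamma_0}$. Here $C$ and $\gamma_0$ depend only on $N$, $m$, $p$. Choosing $\theta$ with $C\theta^{\gamma_0}<1/2$ contradicts \eqref{contra}.
\end{proof}

We define $\gamma\in(0,1/2)$ by $\theta^{\gamma}=1/2$. We also decrease $\eps_1$ so that $\eps_1<D(H_{e_N}+H_{-e_N})$.

\begin{lemma}\label{lem.iterate}
Let $z\in G$ and $s\leq r\leq\eps_1$, and assume that $D(u_{z,s'})\leq\eps_1$ for all $s'\in[s,r]$. Then $E(u_{z,s})\leq C(s/r)^{\gamma}$. Moreover, $D(u_{z,s})\to0$ as $s/r\to0$, uniformly over such triples $(z,s,r)$.
\end{lemma}
\begin{proof}
By Lemma \ref{lem.excess}, the quantity $\max\{E(u_{z,s'}),(s')^{1/2}\}$ is at least halved when $s'\in[s,r]$ is replaced by $\theta s'$. Together with \eqref{trivial}, this gives the first assertion.

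Now take triples with $s_k/r_k\to0$ and $u_{z_k,s_k}\to U\in\G_M$. For every $R\geq1$ we have $D(\T_RU)\leq\eps_1$ and, by the first assertion and Fatou's lemma, $E(\T_RU)=0$. Thus $\nabla U$ is parallel to a fixed vector $\nu$, and $U$ has the form \eqref{twosided}. If both terms were present, then $\T_RU\to H_{\nu}+H_{-\nu}$ as $R\to\infty$, against the choice of $\eps_1$. Hence $U$ is a planar wave and $D(u_{z_k,s_k})\to0$.
\end{proof}

\begin{proposition}\label{prop.reg}
Assume that some blow-up at $x_0\in\Gamma$ is a planar wave. Then, near $x_0$, $\Omega$ is the region above a $C^{1,\gamma}$ graph. Moreover, if $\nu(z)$ is the inner unit normal, then for every $R>0$
\begin{equation}\label{conv}
\lim_{s\to0}\sup_{Q_R}|u_{z,s}-H_{\nu(z)}|=0,
\end{equation}
uniformly for $z$ in a neighborhood $\Gamma_0$ of $x_0$ in $\Gamma$.
\end{proposition}
\begin{proof}
Let $G$ be a compact neighborhood of $x_0$ in $\Gamma$.

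\step{Step 1. Closeness to planar waves persists.} We claim that there is $\eps_2>0$ such that $z\in G$, $r\leq\eps_1$ and $D(u_{z,r})<\eps_2$ imply $D(u_{z,s})<\eps_1$ for all $s\leq r$. Otherwise there are $z_k$, $r_k$ with $D(u_{z_k,r_k})\to0$, and a largest $s_k<r_k$ with $D(u_{z_k,s_k})=\eps_1$. By \eqref{trivial}, $s_k/r_k\to0$, which contradicts Lemma \ref{lem.iterate}.

By hypothesis, $D(u_{x_0,r})<\eps_2$ for some $r\leq\eps_1$. By continuity, the same holds for all $z$ in a neighborhood $\Gamma_0$ of $x_0$ in $\Gamma$. Lemma \ref{lem.iterate} now gives
\begin{equation}\label{both}
E(u_{z,s})\leq Cs^{\gamma}, \qquad D(u_{z,s})\to0 \quad \mbox{as } s\to0, \ \mbox{uniformly for } z\in\Gamma_0.
\end{equation}

\step{Step 2. The normal is H\"older continuous.} Let $\nu(z,s)$ minimize $E(u_{z,s},\cdot)$. By \eqref{both}, compactness and Fatou's lemma, we have $\|\nabla u_{z,s}\|_{1/4}\geq c>0$ for $s$ small, and the sign of $\nu(z,s)$ can be chosen so that $D(u_{z,s},\nu(z,s))\to0$ uniformly.

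Let $z,z'\in\Gamma_0$, $|z-z'|\leq s/4$ and $s/2\leq s'\leq s$. Set $\nu:=\nu(z,s)$ and $\nu':=\nu(z',s')$. Every vector $q\in\real^N$ satisfies
$$
|q|\min_{\pm}|\nu\pm\nu'|\leq C\left(|q-(q\cdot\nu)\nu|+|q-(q\cdot\nu')\nu'|\right).
$$
Take $q=\nabla u$ and integrate over $B_{s/4}(z)\subset B_s(z)\cap B_{s'}(z')$. Taking the supremum in time, we get $\min_{\pm}|\nu\pm\nu'|\leq Cs^{\gamma}$. On this ball, $u$ is close after rescaling both to a non-trivial function non-decreasing in the direction $\nu$ and to one non-decreasing in the direction $\nu'$. This excludes $\nu'\approx-\nu$ for $s$ small, whence $|\nu-\nu'|\leq Cs^{\gamma}$. Summing over dyadic scales, we find that $\nu(z):=\lim_{s\to0}\nu(z,s)$ exists and
$$
|\nu(z)-\nu(z,s)|\leq Cs^{\gamma}, \qquad |\nu(z)-\nu(z')|\leq C|z-z'|^{\gamma}.
$$
In particular $D(u_{z,Rs},\nu(z))\to0$ uniformly, for every $R$, which gives \eqref{conv}.

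\step{Step 3. The graph.} Let $\eta\in(0,1)$. By \eqref{conv}, for $s$ small, $z\in\Gamma_0$ and $|e|=1$, we have $z+se\in\Omega$ if $e\cdot\nu(z)\geq\eta$. By \eqref{conv} and Lemma \ref{lem.barriers}(c) in $B_{\eta}(e)$, we have $z+se\notin\Omega$ if $e\cdot\nu(z)\leq-\eta$. Thus $\Omega$ satisfies uniform interior and exterior cone conditions with axis $\nu(z)$ and opening arbitrarily close to that of a half-space. Since $\nu$ is continuous, $\Omega$ is near $x_0$ the region above a graph in the direction $\nu(x_0)$. This graph is differentiable with normal $\nu$, so it is of class $C^{1,\gamma}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th.local}(b) and (c)]
Let $x_0$ be regular. There are $r_k\to0$ and unit vectors $e_k\to e$ for which the set in \eqref{regular} has measure $o(r_k^N)$. Choose $s_k=o(r_k)$ so that this measure is still $o(s_k^N)$. Any blow-up along $s_k$ vanishes on $\{x\cdot e<0\}$, so it is a planar wave by Theorem \ref{th.Liouville}. Proposition \ref{prop.reg} gives (c).

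For (b), let $\Pi=\{x\cdot e>\lambda\}$ be a half-space disjoint from $\Sigma$, and let $\widehat x$ be the reflection of $x$ across $\partial\Pi$. For $x\in\Pi$ we have $u_0(x)=0$ and $a(\widehat x)\leq a(x)$, because $0\in\Sigma$ when $\sigma>0$. Kato's inequality in $\Pi$ gives $u(x,t)\leq u(\widehat x,t)$. Hence $u$ is non-increasing in the direction $e$ on $\{x:x\cdot e>\max_{y\in\Sigma}y\cdot e\}$. If $x_0\notin\conv\Sigma$, a fixed ball around $x_0$ lies in this set for an open set of directions $e$. Every blow-up at $x_0$ is then monotone in an open cone, hence planar. By Proposition \ref{prop.reg}, $\partial\Omega$ is of class $C^1$ near $x_0$, and \eqref{regular} holds.
\end{proof}

\section{Proof of Theorem \ref{th.local}: boundary layer}

\begin{proof}[Proof of Theorem \ref{th.local}(d)]
Let $x_0$ be regular, so that Proposition \ref{prop.reg} applies. Take a ball $B$ centered at $x_0$, so small that $\overline B\cap\Sigma=\emptyset$ and $\pi(B)\subset\Gamma_0$. Both terms in \eqref{layer} vanish outside $\Omega$. It thus suffices to consider sequences $x_k\in B\cap\Omega$ and $t_k\to\infty$. Set
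$$
z_k:=\pi(x_k), \quad d_k:=d(x_k), \quad \nu_k:=\nu(z_k), \quad \zeta_k:=\zeta(x_k,t_k),
$$
so that $x_k=z_k+d_k\nu_k$. We may assume that $x_k\to\overline x$, $\nu_k\to\nu$ and $\zeta_k\to\xi\in[0,\infty]$.

\step{Step 1. Inside the layer: $\xi<\infty$.} Let $\ell_k:=d_k/\zeta_k=a(z_k)^{-(m-1)\alpha/2}t_k^{-\beta}\to0$. For $z=z_k$ and $r=\ell_k$, the parameters in \eqref{rescale} are $\Lambda=(a(z_k)t_k)^{-\alpha}$ and $r^2\Lambda^{1-m}=t_k$. Hence, by \eqref{conv},
$$
(a(z_k)t_k)^{\alpha}u(x_k,t_k)=u_{z_k,\ell_k}(\zeta_k\nu_k,1)\to F(\xi).
$$
Since $d_k\to0$, we can replace $a(z_k)$ by $a(x_k)$.

If $\xi<\xi_0$, then $H_{\nu}$ vanishes on $B_{\xi_0-\xi}(\xi\nu)\times(-\infty,1]$, so $u_{z_k,\ell_k}\to0$ uniformly there. Lemma \ref{lem.barriers}(b) gives $u(x_k,t_k)=0$ for large $k$. This proves the second inclusion in \eqref{interface}.

\step{Step 2. Beyond the layer: $\xi=\infty$.} We have to show that $(a(x_k)t_k)^{\alpha}u(x_k,t_k)\to c^*$. If $\overline x\in\Omega$, this is Lemma \ref{lem.interior} for $v_k=u(x_k+\cdot,\cdot)$. Otherwise $d_k\to0$, and we set $v_k(x,t):=u_{z_k,d_k}(\nu_k+x,t)$, with coefficient $b_k$. By \eqref{conv}, $v_k(\cdot,T)\geq\mu>0$ in $B_{1/2}$ for large $k$, if $T^{\beta}>2\xi_0$. With $s_k:=\zeta_k^{1/\beta}\to\infty$, we deduce from \eqref{rescale} and Lemma \ref{lem.interior} that
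$$
(a(x_k)t_k)^{\alpha}u(x_k,t_k)=(b_k(0)s_k)^{\alpha}v_k(0,s_k)\to c^*.
$$
This proves \eqref{layer}. The first inclusion in \eqref{interface} follows from it, since $F\geq F(\xi_0+\eta)>0$ on $[\xi_0+\eta,\infty)$.
\end{proof}

\section{Proofs of Theorem \ref{th.global} and Proposition \ref{prop.generic}}

\begin{proof}[Proof of Theorem \ref{th.global}]
By \eqref{hull} and Theorem \ref{th.local}(b), all the points of the compact set $\partial\Omega$ are regular. Hence $\Omega$ is of class $C^{1,\gamma}$, and \eqref{layer} and \eqref{interface} hold in a neighborhood of $\partial\Omega$. On compact subsets of $\Omega$ we have $\zeta\to\infty$ uniformly, and $u(\cdot,t)>0$ for $t$ large. This proves \eqref{interface}. Moreover, Lemma \ref{lem.interior} extends \eqref{layer} to every compact set on which $a>0$. If $\sigma=0$, this is \eqref{uniform}. Let then $\sigma>0$, so that $0\in\Omega$.

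\step{Step 1. The profile at the origin.} Let $u^{(j)}$ be the solution with initial condition $j\mathbf{1}_{B_j}$. By Lemma \ref{lem.decay}, these solutions increase to a radial solution $\overline U$, which dominates every solution with data as in \eqref{data}. This class of solutions is preserved by the scaling
$$
\mathcal{S}_{\lambda}u(x,t):=\lambda^{\alpha_{\sigma}}u(\lambda^{-\beta_{\sigma}}x,\lambda t).
$$
Hence $\overline U$ is invariant, that is, $\overline U=t^{-\alpha_{\sigma}}f(|x|t^{\beta_{\sigma}})$, and $f(0)>0$. For each $x$ we thus have $\overline U(x,t)>0$ for small $t$, and therefore for all $t$. Lemma \ref{lem.interior} at a point of the unit sphere gives $\xi^{\sigma\alpha}f(\xi)\to c^*$ as $\xi\to\infty$. By the uniqueness in \cite[Theorem 1.1]{IM26b}, $\overline U=U^*$. This identification is the only use we make of that result.

Let $u(0,t_1)>0$. For each $j$ we have $\mathcal{S}_{\lambda}u(\cdot,t_1/\lambda)\geq j\mathbf{1}_{B_j}$ if $\lambda$ is large, and then
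$$
u^{(j)}(x,t-t_1/\lambda)\leq\mathcal{S}_{\lambda}u(x,t)\leq U^*(x,t), \qquad t>t_1/\lambda.
$$
By (F2), $\mathcal{S}_{\lambda}u\to U^*$ locally uniformly in $\real^N\times(0,\infty)$ as $\lambda\to\infty$.

\step{Step 2. Matching.} Away from the origin, \eqref{uniform} follows from \eqref{layer} and the behavior of $f^*$ at infinity. It remains to prove that $u(x_k,t_k)/U^*(x_k,t_k)\to1$ when $x_k\to0$ and $t_k\to\infty$. If $|x_k|t_k^{\beta_{\sigma}}$ is bounded, this is Step 1 with $\lambda=t_k$. If $|x_k|t_k^{\beta_{\sigma}}\to\infty$, set $\lambda_k:=|x_k|^{-1/\beta_{\sigma}}$. By Step 1 and Lemma \ref{lem.decay}, we can apply Lemma \ref{lem.interior} to $\mathcal{S}_{\lambda_k}u$ around the points $x_k/|x_k|$, at the times $t_k/\lambda_k\to\infty$. It gives $(a(x_k)t_k)^{\alpha}u(x_k,t_k)\to c^*$. The same limit holds for $U^*$, and the proof is complete.
\end{proof}

\begin{proof}[Proof of Proposition \ref{prop.generic}]
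Fix a datum as in \eqref{data}, and let the coefficient in \eqref{eq.b} tend to zero locally uniformly. By (F1)-(F3), the solutions converge, locally uniformly for $t>0$, to the solution of the porous medium equation. The positivity set of the latter exhausts $\real^N$. Hence any given compact set lies in the final positivity set once the coefficient is small enough.

(a) If $u$ has initial condition $\lambda u_0$, then $\lambda^{-1}u(x,\lambda^{1-m}t)$ has initial condition $u_0$ and coefficient $\lambda^{p-m}a$. The previous observation applies.

(b) Let $u_0\geq\mu>0$ on $K$, let $x_0\in K$, and fix a ball $B\subset K$. By convexity, for $r\leq1$ the function $\mu^{-1}u(x_0+rx,r^2\mu^{1-m}t)$ has initial condition at least $\mathbf{1}_{B-x_0}$, and its coefficient is locally $O(r^2)$. For $r$ small it thus becomes positive at $x=0$, so $K\subset\Omega$. Density follows by adding $\mu\mathbf{1}_K$ to any datum. If $K\subset\Omega$, then $K\subset\Omega(t)$ for some $t$, and this property is open by (F1) and (F2).

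(c) Let $\Omega^{\lambda}$ be the final positivity set for $u_0^{\lambda}$. Let $g=sO$, where $s>0$ and $O$ is a rotation. By the invariance of Eq. \eqref{eq1} under rotations and under the scalings $\mathcal{S}$, the datum $s^{\alpha_{\sigma}/\beta_{\sigma}}u_0^{\lambda}(g^{-1}x)$ has final positivity set $g\Omega^{\lambda}$. There is $c>0$ such that this datum is below $u_0^{\lambda+h}$ whenever $\|g-I\|\leq ch$ and $\lambda+h\leq1$. Consequently,
$$
B_{c'h|x|}(x)\subset\Omega^{\lambda+h} \quad \mbox{for all } x\in\Omega^{\lambda},
$$
with some $c'>0$. Hence $\Phi(x):=\inf\{\lambda\in[0,1]:x\in\Omega^{\lambda}\}$, with $\inf\emptyset:=1$, is locally Lipschitz in $\real^N\setminus\{0\}$. For $\lambda\in(0,1)$ we have $\{\Phi<\lambda\}\subset\Omega^{\lambda}\subset\{\Phi\leq\lambda\}$, so $\partial\Omega^{\lambda}\setminus\{0\}\subset\{\Phi=\lambda\}$. By the coarea formula, for almost every $\lambda$ the function $\Phi$ is differentiable with non-zero gradient at $\mathcal{H}^{N-1}$-almost every point of $\{\Phi=\lambda\}$. At any such point of $\Gamma$, \eqref{regular} holds with $e=-\nabla\Phi/|\nabla\Phi|$.
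\end{proof}

\end{document}
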